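\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\tX}{\widetilde X}
\newcommand{\eps}{\varepsilon}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soft}{soft}

\begin{document}
\title{Sharp Robustness Bounds for Lasso Knockoffs\\ with an Estimated Precision Matrix}
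\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Model-X knockoffs control the false discovery rate (FDR) when the covariate distribution is known, but in applications they are generated from an estimate of it. For Gaussian covariates, Fan, Demirkaya, Li and Lv (2017) proved that FDR control survives estimation of the precision matrix, provided that the sample is split and the FDR is assumed to be Lipschitz in the estimate. We remove both requirements for statistics computed from the Lasso, and we determine how small the estimation error $a_n$ has to be. If the best linear predictor of the response is $s$-sparse, the Lasso solution is within total variation distance $O(a_n\sqrt{s\log p})$ of its oracle counterpart, for any estimator computed from the same covariates. Without any sparsity or linearity of the response, the FDR exceeds its target by $O(a_n\log p)$ whenever the estimator is independent of the data or is stable. We construct a stable estimator for which the excess is $O(d(\log p)^{3/2}/\sqrt n)$ in graphical models of degree $d$. These bounds are nonasymptotic and involve no condition on signal strength. They require a smooth conditional density for the response, which can always be enforced by adding noise. Counterexamples show that both rates in $a_n$ are sharp, that stability cannot be dropped, and that the earlier theorem is false without its Lipschitz assumption. We also obtain power tending to one without assuming any strong signals.
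\end{abstract}

\textit{Running title}: Sharp robustness of Lasso knockoffs

\textit{Key words}: False discovery rate; Knockoffs; Robustness; Gaussian graphical model; Nonlinear models; In-sample estimation; Power

\section{Introduction}

A basic task in high-dimensional data analysis is to select the covariates that matter for a response while limiting the fraction of false selections. The usual criterion is the false discovery rate (FDR) \cite{BH}. The knockoff filter \cite{BC} and its model-X version \cite{CFJL} control the FDR without p-values. The model-X guarantee holds for every sample size $n$, every dimension $p$ and every conditional law of the response, but it needs the exact covariate distribution. In practice one estimates a precision matrix, generates Gaussian knockoffs from the estimate, and runs the Lasso on the original and knockoff variables together. We call this the plug-in procedure.

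The first robustness theory for it is due to Fan, Demirkaya, Li and Lv \cite{RANK}. Their procedure RANK uses half of the sample to obtain a precision matrix estimate with spectral error $a_n$ and a reduced model of size $K_n$. Their Theorem 2 bounds the FDR by $q+O(K_n^{1/2}a_n)+o(1)$, where $q$ is the target level. It rests on their Condition 4, which postulates that the FDR is a Lipschitz function of a matrix determined by the estimate. That condition is not verified for any statistic, and a guarantee without data splitting is left as an open problem. They also prove that the power tends to one in linear models containing enough strong signals. Sharper power calculations for a known covariate distribution were later given in \cite{LR,WJ,WSBBC}.

Later work on robustness has followed three lines. Barber, Cand\`es and Samworth \cite{BCS} bound the FDR for arbitrary statistics and responses by an empirical Kullback--Leibler divergence. For Gaussian designs their bound is useful when the estimate is independent of the data and has columnwise error $o((n\log p)^{-1/2})$. This is below the parametric rate, so a much larger unlabeled sample is needed. They also give converse results at that level of generality; see \cite{Niu} for a related phenomenon in conditional independence testing. Huang and Janson \cite{HJ} obtain exact control from a different knockoff construction, which for $p>n$ uses a known graph. Closest to us, Fan, Gao and Lv \cite{ARK} and Fan, Gao, Lv and Xu \cite{FGLX} allow in-sample estimates and non-Gaussian covariates. They prove asymptotic control for statistics such as marginal correlations and, in sparse linear models, debiased Lasso coefficients. Their method is to show that the counts of null statistics concentrate, which calls for a diverging number of strong signals and for weak dependence and anti-concentration among the nulls. Robustness to an unknown covariate distribution is still listed as an open direction in \cite{Maleki}. To our knowledge, no earlier result covers the Lasso coefficient difference at an attainable in-sample accuracy without assuming a property such as Condition 4 of \cite{RANK}.

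This paper treats all knockoff statistics that are functions of the Lasso solution, and makes three contributions to their FDR theory. First, we prove a Lipschitz property in place of assuming one. When the best linear predictor of the response is $s$-sparse, the plug-in and oracle Lasso solutions are within total variation distance $Ca_n\sqrt{s\log p}$, with no data splitting (Theorem \ref{th:tv}). Second, for responses that may depend nonlinearly on all but a few covariates, we prove $\FDR\le q+Ca_n\log p$ for independent or stable estimators (Theorem \ref{th:fdr}). Here $a_n$ is measured in the matrix $\ell_1$-norm, and the factor $\sqrt n$ in the bound of \cite{BCS} is gone. An explicit stable estimator then gives FDR control from the $n$ observations alone in graphical models of degree $o(\sqrt n/(\log p)^{3/2})$ (Corollary \ref{cor}). Third, we show that the FDR can tend to one as soon as either rate diverges, or if stability is dropped (Theorem \ref{th:low}). We complement these results with a power bound (Theorem \ref{th:pow}).

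The main idea is that the Lasso solution is exactly constant along many directions in data space. A perturbation of the knockoff distribution can be redirected along them, at the price of a small change in the response. We combine this observation with the leave-one-out decomposition of the FDR from \cite{BCS} and the second order Stein formula \cite{BZ}. The $\ell_1$--$\ell_\infty$ bound behind Theorem \ref{th:fdr} is familiar from the debiased Lasso \cite{ZZ}, and leave-one-column-out comparisons for the Lasso appear in \cite{JM,Liu}.

Section \ref{s2} describes the procedure and compares it with the oracle one. Section \ref{s3} treats general responses, lower bounds and power. Section \ref{s4} discusses the scope of the results. The main proofs are in Appendix \ref{appA}, and three standard lemmas are proved in Appendix \ref{appB}.

\section{Comparison with oracle model-X knockoffs}\label{s2}

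We observe $n$ independent copies of $(x,Y)$, where $x\sim N(0,\Sigma_0)$ in $\R^p$, $\Omega_0=\Sigma_0^{-1}$ and $p\ge n\ge2$. They form the design $X\in\R^{n\times p}$ and the response $y\in\R^n$. Feature $j$ is null if $Y$ is independent of $x_j$ given $x_{-j}$, and relevant otherwise. With $\mathcal H_0$ the set of nulls, a selected set $\widehat{\mathcal S}$ has
$\FDR=\E[|\widehat{\mathcal S}\cap\mathcal H_0|/(|\widehat{\mathcal S}|\vee1)]$.

For a matrix, $\|\cdot\|_2$ is the spectral norm, $\|\cdot\|_1$ the largest absolute column sum, $\|\cdot\|_{\max}$ the largest absolute entry, and $|\cdot|_1$ the sum of all absolute entries. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, and $X_j$ for the $j$th column of $X$.

\subsection{Review of plug-in knockoffs}

Fix a positive diagonal matrix $D$. For a symmetric matrix $\Omega$, put
\[
B^\Omega=I-\Omega D,\qquad \Gamma^\Omega=2D-D\Omega D,\qquad
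\tX^\Omega=XB^\Omega+Z(\Gamma^\Omega)^{1/2},
\]
where $Z$ is an independent $n\times p$ matrix of standard normal variables. We abbreviate $\Gamma_0=\Gamma^{\Omega_0}$. Let
\[
\widehat b^{\,\Omega}=\arg\min_{b\in\R^{2p}}\Big\{\frac1{2n}\|y-[X,\tX^\Omega]b\|^2+\lambda\|b\|_1\Big\}.
\]
The minimizer is almost surely unique because the design has a density \cite{Tib}. The knockoff statistic $W\in\R^p$ may be any measurable function of the Lasso solution $b$ such that exchanging $b_j$ and $b_{p+j}$ changes the sign of $W_j$ and leaves the other coordinates fixed. The main example is the Lasso coefficient difference (LCD), $W_j=|b_j|-|b_{p+j}|$. For $q\in(0,1)$ the filter selects $\widehat{\mathcal S}=\{j:W_j\ge T\}$, where
\[
T=\min\big\{t\in\{|W_1|,\dots,|W_p|\}\setminus\{0\}:\ 1+\#\{j:W_j\le-t\}\le q\,\#\{j:W_j\ge t\}\big\}
\]
and $\min\emptyset=\infty$. The oracle procedure takes $\Omega=\Omega_0$ and has $\FDR\le q$ \cite{CFJL}.

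The plug-in procedure takes $\Omega=\hO$. Here $\hO$ is a symmetric matrix computed from $X$ and from auxiliary randomness independent of $(X,y,Z)$, such as another fold of data. If $\Gamma^{\hO}$ is not positive definite, the output may be defined arbitrarily.

\subsection{Total variation analysis in sparse nonlinear models}

We use the following conditions, in which $K$ and $\sigma$ are positive constants.

\begin{condition}\label{c1}
The eigenvalues of $\Omega_0$ and $\Gamma_0$ lie in $[K^{-1},K]$.
\end{condition}

\begin{condition}\label{c2}
We have $Y=x^T\beta+\epsilon$, where $\beta$ is supported on at most $s$ relevant features, $s\ge1$, and $\E\exp(\epsilon^2/K^2)\le2$. Moreover $\lambda=A\sqrt{(\log p)/n}$ with $A\ge A_0$, and $s\log p\le c_0n$. Here $A_0$ is a large constant depending on $K$, and $c_0$ is a small constant depending on $(K,\sigma,A)$.
\end{condition}

\begin{condition}\label{c3}
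Given $x$, the response has a positive density $f(\cdot\mid x)$ of class $C^2$ with $\partial_y^2\log f(y\mid x)\ge-\sigma^{-2}$.
\end{condition}

\begin{condition}\label{c4}
One of the following holds.
\begin{itemize}
\item[(i)] $\hO$ is independent of $(X,y)$ and $\Pp(\|\hO-\Omega_0\|_2>a_n)\le\eta_n$.
\item[(ii)] $\Pp(\|\hO-\Omega_0\|_1>a_n)\le\eta_n$.
\end{itemize}
\end{condition}

Condition \ref{c1} is also assumed in \cite{RANK}. Condition \ref{c2} is not a linear model, since $\epsilon$ may depend on $x$ in any way. In particular, every sub-Gaussian response satisfies it with $\beta=0$ and $s=1$. Condition \ref{c3} holds whenever $Y$ contains an independent additive $N(0,\sigma^2)$ term, because $\log f(y\mid x)+y^2/(2\sigma^2)$ is then a cumulant generating function up to a constant. Condition \ref{c4}(ii) allows any dependence of $\hO$ on $X$. From now on, $c$ and $C$ are positive constants depending only on $(K,\sigma,A)$.

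\begin{theorem}\label{th:tv}
Assume Conditions \ref{c1}--\ref{c4} and $\E[x\epsilon]=0$. Then the total variation distance between the laws of $(X,\widehat b^{\,\hO})$ and $(X,\widehat b^{\,\Omega_0})$ is at most $Ca_n\sqrt{s\log p}+\eta_n$. In particular, the plug-in procedure satisfies
\[
\FDR\le q+Ca_n\sqrt{s\log p}+\eta_n .
\]
\end{theorem}

The assumption $\E[x\epsilon]=0$ says that $\beta=\Omega_0\E[xY]$ is the best linear predictor. This vector always vanishes on $\mathcal H_0$, because $(\Omega_0x)_j$ is independent of $Y$ for a null $j$. Theorem \ref{th:tv} therefore applies to nonlinear models with at most $s$ relevant features. It transfers every distributional property of the oracle selection, including its power, to the plug-in selection. If $a_n\asymp\sqrt{(\log p)/n}$, as is attainable for graphs of bounded degree, it permits $s=o(n/(\log p)^2)$.

The theorem also holds if, as in RANK, the Lasso is restricted to a reduced model that is chosen from another fold and contains $\supp\beta$. Indeed, deleting columns preserves every inequality used in the proof.

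\section{Robustness for general responses}\label{s3}

We now drop the assumption $\E[x\epsilon]=0$. The regression function may then be dense, and the Lasso need not estimate anything consistently.

\subsection{A stable precision matrix estimator}

Let $\hO^{(j)}$ be the estimator recomputed after $X_j$ is replaced by a fresh draw from its conditional law given $X_{-j}$. This matrix is only used in the analysis.

\begin{condition}\label{c5}
Condition \ref{c4}(ii) holds, $\|\Omega_0\|_1\vee\|\Gamma_0^{-1}\|_1\le K$, and $\Pp(|\hO-\hO^{(j)}|_1>a_n)\le\eta_n$ for every $j$.
\end{condition}

Thus resampling one variable may move the whole estimate by about as much as the error in one of its rows. The bound on $\Gamma_0^{-1}$ follows from the bound on $\Omega_0$ if $D=I/K$.

To construct such an estimator, let $\hS=X^TX/n$ and $\tau=A'\sqrt{(\log p)/n}$. Let $\soft_\tau$ denote entrywise soft thresholding, and let $\check\Omega$ be the CLIME estimator \cite{CLL} with tuning parameter $\tau/(4K)$. Define $\hO$ as the limit of
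\begin{equation}\label{iter}
\Omega^{[0]}=\soft_\tau(\check\Omega),\qquad
\Omega^{[i+1]}=\soft_\tau\big(2\Omega^{[i]}-\Omega^{[i]}\hS\Omega^{[i]}\big),
\end{equation}
and as $I$ if the limit does not exist. Each step thresholds the de-sparsified estimator of Jankov\'a and van de Geer \cite{JvdG}. Iterating to a fixed point is what produces stability.

\begin{proposition}\label{prop}
Assume Condition \ref{c1}, that $\|\Omega_0\|_1$, $\|\Sigma_0\|_1$ and $\|\Gamma_0^{-1}\|_1$ are at most $K$, and that each row of $\Omega_0$ has at most $d$ nonzero entries. Let $A'$ be a large constant depending on $K$, and let $d\tau\le c$. Then \eqref{iter} converges geometrically with probability $1-O(p^{-10})$, and its limit satisfies Condition \ref{c5} with $a_n=Cd\tau$ and $\eta_n=Cp^{-10}$.
\end{proposition}

No irrepresentable condition and no lower bound on the edge weights are needed.

\subsection{Robustness of FDR control}

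\begin{theorem}\label{th:fdr}
Assume Conditions \ref{c1}--\ref{c3}.
\begin{itemize}
\item[(a)] If $\hO$ is independent of $(X,y)$ and satisfies Condition \ref{c4}(ii), then $\FDR\le q+Ca_n\log p+\eta_n$.
\item[(b)] Under Condition \ref{c5}, $\FDR\le q+Ca_n\log p+Cp\eta_n$.
\end{itemize}
\end{theorem}

The number of relevant features does not enter these bounds. Nothing is assumed about the number of discoveries or the joint law of the null statistics. Transforming the response and adding independent noise keeps every null feature null, so we obtain a statement with no hypothesis on the response.

\begin{corollary}\label{cor}
Let the design be as in Proposition \ref{prop} with $K\ge3$, and let the law of $Y$ given $x$ be arbitrary. Fix $\sigma\in(0,1]$ and a measurable $\varphi:\R\to[-1,1]$. Run the plug-in procedure with the estimator \eqref{iter}, with $\lambda$ as in Condition \ref{c2}, and with responses $\varphi(Y_i)+\sigma N_i$, where the $N_i$ are independent standard normal variables. Then
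\[
\FDR\le q+C\,\frac{d(\log p)^{3/2}}{\sqrt n},
\]
where $C$ also depends on $A'$. If $Y$ satisfies Conditions \ref{c2} and \ref{c3}, the same bound holds with the original responses.
\end{corollary}

All $n$ observations are used both for $\hO$ and for the Lasso, and there is no unlabeled sample.

\subsection{Limits of robustness}

\begin{theorem}\label{th:low}
Fix $q\in(0,1)$ and a sufficiently large $A$, and let $n\to\infty$ with $p\ge n$. In each case below there are Gaussian linear models and matrices $\hO$ for which the plug-in procedure with the LCD has $\FDR\to1$. The models satisfy Conditions \ref{c1}--\ref{c3} and the norm bounds of Proposition \ref{prop} with $K=7$ and $\sigma^2=1/2$.
\begin{itemize}
\item[(a)] We are given $s\to\infty$ with $s\log p=o(n)$, and $a_n$ with $a_n\sqrt{s\log p}\to\infty$. The model has at most $s$ relevant features, and $\hO$ is nonrandom with $\|\hO-\Omega_0\|_2\le a_n$.
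\item[(b)] We are given $\log p=O(\log n)$, and $a_n$ with $a_n\log p\to\infty$. The matrix $\hO$ is nonrandom with $\|\hO-\Omega_0\|_1\le a_n$.
\item[(c)] We have $p=n$, and $\hO$ is a function of $X$ with $\|\hO-\Omega_0\|_1\le(\log n)^3/\sqrt n$.
\end{itemize}
\end{theorem}

Part (a) shows that the requirement $a_n\sqrt{s\log p}\to0$ in Theorem \ref{th:tv} is sharp for the spectral norm, including the logarithm. Part (b) shows the same for $a_n\log p\to0$ in both parts of Theorem \ref{th:fdr}, since a nonrandom matrix is independent and stable. It is natural to hope that Theorem \ref{th:fdr} holds for every in-sample estimator. Part (c) shows that this fails even at nearly parametric accuracy.

The construction also shows that Theorem 2 of \cite{RANK} is false if its Lipschitz condition is removed. In Appendix \ref{a:low}, take $p=n$, $L=4$, $\delta=(\log p)^{-1/4}$ and $m=\lfloor(\log p)^{1/4}\rfloor$, and let the reduced model consist of the $K_n=5m$ block variables. It contains all relevant features and $K_n^{1/2}\|\hO-\Omega_0\|_2\to0$, yet $\FDR\to1$. So that condition can fail for the LCD in a Gaussian linear model.

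\subsection{Robustness of power}

\begin{theorem}\label{th:pow}
Assume Conditions \ref{c1}, \ref{c2} and \ref{c4} with $a_n\le c$ and $\E[x\epsilon]=0$. Suppose that $|\supp\beta|=s\ge1/q$ and that $\mu=\min_{j\in\supp\beta}|\beta_j|\ge C\lambda/\sqrt q$. With probability at least $1-\eta_n-Cp^{-10}$, the plug-in procedure with the LCD satisfies
\[
|\widehat{\mathcal S}\cap\supp\beta|/s\ge1-C\lambda^2/\mu^2 .
\]
\end{theorem}

In linear models the power therefore tends to one when $\mu/\lambda\to\infty$ and $\eta_n\to0$. Theorem 3 of \cite{RANK} requires in addition that a fixed fraction of the coefficients be much larger than $\sqrt s\lambda$, and that $s(a_n+K_n\lambda)\to0$. The restriction $s\ge1/q$ is natural, because the filter never selects a nonempty set of fewer than $1/q$ features.

\section{Discussions}\label{s4}

For Gaussian designs, Theorems \ref{th:tv}--\ref{th:low} identify the accuracy at which plug-in Lasso knockoffs remain valid. That accuracy can be reached in-sample in sparse graphical models.

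The scope of these results has limits. The statistics must be functions of the Lasso solution, whereas \cite{BCS} covers all statistics under a much stronger accuracy requirement. The penalty is deterministic with a large constant, so cross-validation is not covered. For discrete responses we add noise, and we do not know whether this is necessary. Theorem \ref{th:low} concerns the worst matrix with a given error. It does not say that any particular estimator fails, or that the degree restriction in Corollary \ref{cor} is necessary for all procedures. Non-Gaussian designs, for which \cite{ARK,FGLX} give asymptotic results, are another natural direction.

\appendix
\section{Proofs of main results}\label{appA}

Let $k=\lfloor c_1n/\log p\rfloor$ for a small absolute constant $c_1$. Taking $c_0$ small makes $n$, $p$ and $k/s$ as large as needed. ``With high probability'' (w.h.p.) means with probability at least $1-Cp^{-10}$.

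For a design $M\in\R^{n\times2p}$ and a response $y$, let $b$ be a Lasso solution and put
\[
r=y-Mb,\qquad \bar\beta=(\beta^T,0)^T,\qquad \eps=y-M\bar\beta .
\]
The Karush--Kuhn--Tucker (KKT) conditions are $M^Tr\in n\lambda\,\partial\|b\|_1$. We call column $i$ \emph{tight} if $|M_i^Tr|=n\lambda$.

\subsection{Preliminary lemmas}

For $\kappa\ge1$ consider the inequalities
\begin{align}
&\kappa^{-1}\sqrt n\|v\|<\|Mv\|<\kappa\sqrt n\|v\|\ \text{ for all $2k$-sparse }v\ne0,\qquad\|\eps\|<\kappa\sqrt n,\tag{E1}\\
&\|r\|>\sigma\sqrt n/\kappa,\tag{E2}\\
&\|M^T\eps\|_\infty<\kappa\sqrt{n\log p}.\tag{E3}
\end{align}
We will use a value of $\kappa$ that depends only on $K$. We choose $A_0$ and $c_0$ so that the next lemma applies with any constant up to $4\kappa$. Lemmas \ref{l1}--\ref{l3} are proved in Appendix \ref{appB}.

\begin{lemma}\label{l1}
Suppose that \textup{(E1)} holds, that $A$ is large in terms of $\kappa$, and that $c_0$ is small.
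\begin{itemize}
\item[(i)] Fewer than $k$ columns are tight, $\|r\|\le C\sqrt n$, and $\|b-\bar\beta\|\le C$.
\item[(ii)] If $(M',y')$ also satisfies \textup{(E1)}, then
\[
\sqrt n\|b-b'\|+\|r-r'\|\le C\big(\|y-y'-(M-M')b'\|+\|M-M'\|_2\big).
\]
In particular, the solution is unique.
\item[(iii)] If $\dot M_i^Tr=0$ for all tight $i$, then $b$ and $r$ do not change along $(M+h\dot M,\ y+h\dot Mb)$ for small $|h|$.
\item[(iv)] If \textup{(E3)} also holds, then $\|b-\bar\beta\|\le C\sqrt s\lambda$ and $\|M(b-\bar\beta)\|\le C\sqrt{ns}\lambda$, and at most $Cs$ columns satisfy $|M_i^Tr|\ge n\lambda/2$.
\end{itemize}
\end{lemma}

Call $\Omega=\Omega_0+\Delta$ \emph{$a$-accurate} if it satisfies Condition \ref{c4} with $a_n=a$ and $\eta_n=0$.

\begin{lemma}\label{l2}
Assume Conditions \ref{c1} and \ref{c2}. Let $\Omega$ be $a$-accurate with $a\le c$, and let $M=[X,\tX^\Omega]$. There is $\kappa_0$, depending only on $K$, such that w.h.p.\ \textup{(E1)} holds with $\kappa_0$ and $\|X\Delta v\|\le\kappa_0a\sqrt n\|v\|$ for all $2k$-sparse $v$. If $\E[x\epsilon]=0$, then w.h.p.\ \textup{(E3)} also holds with $\kappa_0$, and $\|\Delta X^T\eps\|_\infty\le\kappa_0a\sqrt{n\log p}$.
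\end{lemma}

\begin{lemma}\label{l3}
Suppose that, given a $\sigma$-field that determines $M$, the $y_i$ are independent with densities as in Condition \ref{c3}. Let $\zeta$ be the gradient of their joint log-density at $y$. Then $\E\|\zeta\|^2\le n/\sigma^2$. If $\kappa$ exceeds an absolute constant, then outside an event of probability $Cp^{-10}$, \textup{(E1)} implies \textup{(E2)} and
\begin{equation}\label{zeta}
\|\zeta\|\le C\sqrt n,\qquad\|M^T\zeta\|_\infty\le C\sqrt{n\log p}.
\end{equation}
\end{lemma}

\subsection{Two interpolation paths}

We use two families of laws $\Pp_t$. In both, conditionally on a $\sigma$-field $\cF$, a Gaussian matrix $\Xi$ and the response $y$ are independent, with joint density $\rho_t$. Only the law of $\Xi$ depends on $t$. The design is $M=M_0+\Xi J$, where $M_0$ is $\cF$-measurable, $\|J\|_2\le1$ and $J\bar\beta=0$. We put $\theta=Jb$.

For a vector field $v$ on the space of pairs $(\Xi,y)$, write
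\[
\dv_tv=\dv v+v\cdot\nabla\log\rho_t .
\]
Each path has a velocity $u$, a matrix of the same size as $\Xi$, which we identify with the field $(u,0)$. It satisfies the continuity equation $\partial_t\log\rho_t=-\dv_tu$. Throughout, $0<a\le c$.

\medskip\noindent\textit{The knockoff path.} Let $\Omega_t$, $0\le t\le1$, be the segment between two matrices that are $a$-accurate in the same sense, and let $\dot\Omega$ be its derivative. Write $B_t$ and $\Gamma_t$ for $B^{\Omega_t}$ and $\Gamma^{\Omega_t}$. Let $\cF$ be generated by $X$ and the auxiliary randomness. Take $\Xi=\tX^{\Omega_t}$, $J=[0,I]$ and $\xi=\Xi-XB_t$. Then
\begin{equation}\label{uK}
u=-X\dot\Omega D+\xi\Lambda_t,\qquad \Lambda_t=-\tfrac12\Gamma_t^{-1}D\dot\Omega D,\qquad
\nabla_\Xi\log\rho_t=-\xi\Gamma_t^{-1}.
\end{equation}
Indeed, the flow of $u$ moves the mean at rate $-X\dot\Omega D$ and the row covariance at rate $\Lambda_t^T\Gamma_t+\Gamma_t\Lambda_t=-D\dot\Omega D$. Note that $\|\Lambda_t\|_2\le Ca$.

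\medskip\noindent\textit{The swap path.} Fix a null $j$. Let $\Omega=\Omega_0+\Delta$ depend only on $X_{-j}$ and the auxiliary randomness, with $\|\Delta\|_1\le a$. Put $\tX=\tX^\Omega$, $U=X_j+\tX_j$ and $\Xi=X_j-\tX_j$. Let $\cF$ be generated by $X_{-j}$, $\tX_{-j}$, $U$ and the auxiliary randomness, and take $J=\frac12(e_j-e_{p+j})^T$.

For fixed $\Omega$, if the rows of $X$ were $N(0,\Omega^{-1})$, then $X-\tX$ would have $N(0,2D)$ rows and be independent of $X+\tX$. The true density of $(X,\tX)$ equals that density times $\exp\{\frac12\tr(X\Delta X^T)\}$ and a factor depending only on $\Omega$. Substituting $X_j=(U+\Xi)/2$ shows that, given $\cF$,
\[
\Xi\sim N(\nu,\varsigma^2I),\qquad \varsigma^{-2}=\frac1{2D_{jj}}-\frac{\Delta_{jj}}4,\qquad
\nu=\frac{\varsigma^2}2\Big(\frac{\Delta_{jj}}2U+X_{-j}\Delta_{-j,j}\Big).
\]
Since $j$ is null, $y$ is independent of $\Xi$ given $\cF$. Under $\Pp_t$, $-1\le t\le1$, we let $\Xi\sim N(t\nu,\varsigma^2I)$, so that
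\begin{equation}\label{uS}
u=\nu,\qquad\nabla_\Xi\log\rho_t=-(\Xi-t\nu)/\varsigma^2 .
\end{equation}
The data have their true law at $t=1$. At $t=-1$ they have the law obtained by exchanging $X_j$ and $\tX_j$.

\medskip
On both paths, (E1) holds w.h.p.\ under every $\Pp_t$ once $\kappa\ge2\kappa_0$. On the knockoff path this is Lemma \ref{l2}. On the swap path, changing $t$ adds $(t-1)\nu J$ to the design, and this has norm at most $Ca\sqrt n$ on the event of Lemma \ref{l2}. By Lemma \ref{l3}, (E2) and \eqref{zeta} also hold w.h.p.

Finally, $\E_t(\dv_tu)^2$ is the Fisher information of the path. It equals
\[
\E\|X\dot\Omega D\Gamma_t^{-1/2}\|^2+\frac n2\,\E\tr\{(\Gamma_t^{-1}D\dot\Omega D)^2\}
\qquad\text{or}\qquad \E(\|\nu\|^2/\varsigma^2),
\]
respectively. Hence on both paths
\begin{equation}\label{crude}
\E_t(\dv_tu)^2+\E_t\|u\|^2\le Ca^2p^2 .
\end{equation}

\subsection{Lemma \ref{l4} and its proof}

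Fix $t$. Let $\cG$ be the set of $(\Xi,y)$ satisfying (E1) and (E2). In the proof of Theorem \ref{th:tv} we also include (E3) and
\begin{equation}\tag{E4}
\|uv\|<\kappa a\sqrt n\|v\|\ \text{ for all $2k$-sparse }v\ne0,\qquad\|u^T\eps\|_\infty<\kappa a\sqrt{n\log p}.
\end{equation}
Let $\cO$ be the open set defined by the same inequalities with $2\kappa$ in place of $\kappa$.

Under (E1) we have $\|\theta\|=\|J(b-\bar\beta)\|\le C$. Since $(M-M')b'=(\Xi-\Xi')\theta'$, Lemma \ref{l1}(ii) shows that $b$ and $r$ are Lipschitz in $(\Xi,y)$ on the set where (E1) holds, with
\begin{equation}\label{lip}
\|\nabla r\|_2\le C,\qquad\|\nabla\theta\|_2\le C/\sqrt n .
\end{equation}
Here $\nabla$ denotes the Jacobian, which exists almost everywhere. Moving $(\Xi,y)$ by a distance at most $1/2$ changes $M$, $\eps$ and $r$ by at most $C$, and $u$ by at most $Ca$. For large $n$, the cutoff
\[
\chi=\{1-2\,\mathrm{dist}(\cdot,\cG)\}_+
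\]
therefore has compact support in $\cO$. It satisfies $\|\nabla\chi\|\le2$, and $\nabla\chi=0$ almost everywhere on $\cG$.

\begin{lemma}\label{l4}
Suppose that $\Pp_t(\cG^c)\le Cp^{-10}$. Let $g$ be a locally Lipschitz vector-valued function on $\cO$ such that $J^T(u^Tr-g)$ vanishes at every tight column. Define the field
\[
w=\Big(-\frac{rg^T}{\|r\|^2},\ \Big(u-\frac{rg^T}{\|r\|^2}\Big)\theta\Big).
\]
Then for every $[0,1]$-valued measurable function $F$ of $b$ and the variables generating $\cF$,
\[
\Big|\frac d{dt}\E_tF-\E_t[F\dv_t(\chi w)]\Big|\le Cap^{-4}.
\]
\end{lemma}

\begin{proof}
Write $u+w=(\dot\Xi,\dot y)$ and $\dot M=\dot\Xi J$. Then $\dot y=\dot Mb$ and $\dot M^Tr=J^T(u^Tr-g)$. By Lemma \ref{l1}(iii), the derivative of $b$ in the direction $u+w$ is zero on $\cO$. Conditionally on $\cF$, integration by parts gives
\[
\E_t[F\dv_t\{\chi(u+w)\}]=0
\]
for all smooth $F$. Thus the image under $b$ of the finite signed measure $\dv_t\{\chi(u+w)\}\rho_t$ is zero, and the identity holds for all bounded measurable $F$. Adding it to $\frac d{dt}\E_tF=-\E_t[F\dv_tu]$ yields
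\[
\frac d{dt}\E_tF=\E_t\big[F\{\dv_t(\chi w)-(1-\chi)\dv_tu+u\cdot\nabla\chi\}\big].
\]
The last two terms vanish on $\cG$. The Cauchy--Schwarz inequality and \eqref{crude} bound their contribution by $Cap\cdot p^{-5}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:tv}}

We may assume $0<a=a_n\le c$, since otherwise the claim is trivial. Replacing $\hO$ by $\Omega_0$ on the exceptional event in Condition \ref{c4} costs $\eta_n$ and makes $\hO$ $a$-accurate. Take the knockoff path from $\Omega_0$ to $\hO$.

Given $\cF$ and $y$, the matrix $\xi\Lambda_t$ has independent Gaussian rows whose covariance has norm at most $Ca^2$. Together with Lemma \ref{l2} and \eqref{gauss} below, this shows that (E1)--(E4) hold w.h.p.\ for a suitable $\kappa$.

Let $\psi(z)=\min\{1,(2|z|-1)_+\}$ and apply Lemma \ref{l4} with
\[
g_l=\psi\big(\Xi_l^Tr/(n\lambda)\big)\,u_l^Tr,\qquad l=1,\dots,p .
\]
Since $g_l=u_l^Tr$ on the support of $\theta$, we have
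\[
w=\big(-rg^T/\|r\|^2,\ (I-P_r)u\theta\big),\qquad P_r=rr^T/\|r\|^2 .
\]

For a compactly supported Lipschitz field $v$, the second order Stein formula reads
\[
\E_t(\dv_tv)^2=-\E_t[v^T(\nabla^2\log\rho_t)v]+\E_t\tr\{(\nabla v)^2\}.
\]
It follows from two integrations by parts for smooth $v$, and by mollification in general; see \cite{BZ}. By Conditions \ref{c1} and \ref{c3}, $-\nabla^2\log\rho_t\preceq CI$. Taking $v=\chi w$ gives
\begin{equation}\label{stein}
\E_t\{\dv_t(\chi w)\}^2\le C\,\E_t\big[(\|w\|^2+\|\nabla w\|^2)1_{\cO}\big].
\end{equation}

We now bound the right side pointwise on $\cO$, where $\|r\|\asymp\sqrt n$. Let $\cN=\{l:|\Xi_l^Tr|\ge n\lambda/2\}$. The coordinates of $\theta$ and $g$ outside $\cN$ vanish in a neighborhood of the given point. Lemma \ref{l1}(iv) and (E4) give
\[
|\cN|\le Cs,\qquad\|\theta\|\le C\sqrt s\lambda,\qquad\|u_{\cN}\|_2\le Ca\sqrt n .
\]
Using $r=\eps-M(b-\bar\beta)$, we get
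\begin{equation}\label{gb}
\|g\|\le\|u_{\cN}^Tr\|\le Can\sqrt s\lambda,\qquad\|u\theta\|\le Ca\sqrt{ns}\lambda .
\end{equation}
Hence $\|w\|^2\le Ca^2sn\lambda^2$.

By \eqref{uK} and \eqref{lip}, $\|\nabla(u_l^Tr)\|\le Ca\sqrt n$ and $\|\nabla(\Xi_l^Tr)\|\le C\sqrt n$. Therefore
\[
\|\nabla g\|^2\le C\sum_{l\in\cN}\Big\{a^2n+\frac{(u_l^Tr)^2}{n\lambda^2}\Big\}\le Ca^2sn .
\]
Also $\|\nabla r\|^2\le Cn$, because $\nabla r$ has rank at most $n$. So $\|\nabla(r/\|r\|^2)\|^2\le C/n$. The Jacobian of the first component of $w$ thus has squared norm at most $C(\|g\|^2+\|\nabla g\|^2)/n\le Ca^2sn\lambda^2$.

For the second component $(I-P_r)u\theta$, we differentiate one factor at a time.
\begin{itemize}
\item The factor $P_r$ contributes at most $C\|u\theta\|^2\|\nabla r\|^2/\|r\|^2\le Ca^2sn\lambda^2$ to the squared norm.
\item The factor $u$ contributes at most the squared norm of the map $\dot\Xi\mapsto\dot\Xi\Lambda_t\theta$, which is $n\|\Lambda_t\theta\|^2\le Ca^2sn\lambda^2$.
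\item The factor $\theta$ contributes at most $\|u_{\cN}\|_2^2\,|\cN|\,\|\nabla\theta\|_2^2\le Ca^2s$.
\end{itemize}

Since $n\lambda^2=A^2\log p$, the right side of \eqref{stein} is at most $Ca^2s\log p$. Lemma \ref{l4} now gives $|\frac d{dt}\E_tF|\le Ca\sqrt{s\log p}$ for every $[0,1]$-valued function $F$ of $(X,b)$. Integrating over $t$ proves the total variation bound. The FDR bound follows by taking $F$ to be the false discovery proportion. \qed

\subsection{Lemmas \ref{l5}--\ref{l6} and their proofs}

We call a path \emph{$\ell_1$-bounded} if there are $\cF$-measurable matrices $Q$ and $Q'$ with
\begin{equation}\label{l1b}
u=MQ,\quad|Q|_1\le Ca,\qquad\nabla_\Xi\log\rho_t=MQ',\quad\|Q'\|_1\le C .
\end{equation}
The swap path is $\ell_1$-bounded by \eqref{uS}. A knockoff path is $\ell_1$-bounded if $\|\Omega_0\|_1\vee\|\Gamma_0^{-1}\|_1\le K$, $\|\Omega_t-\Omega_0\|_1\le a$ and $|\dot\Omega|_1\le a$. Indeed, $\|B_t\|_1$ and $\|\Gamma_t^{-1}\|_1$ are then bounded, the latter by a Neumann series, and \eqref{l1b} follows from \eqref{uK}.

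\begin{lemma}\label{l5}
On an $\ell_1$-bounded path, $\|\theta\|_\infty\le C\lambda$ w.h.p.\ under every $\Pp_t$.
\end{lemma}

\begin{proof}
Fix a column $l$ of $\Xi$. On the knockoff path, let $H$ be $M$ without the column $\Xi_l$. On the swap path, let $H$ be $M$ with the columns $X_j$ and $\tX_j$ replaced by the single column $U/2$. In both cases $Mb=H\alpha+\theta_l\Xi_l$ for some $\alpha$ with $\|\alpha\|_1\le\|b\|_1$.

By \eqref{uK}, \eqref{uS} and \eqref{l1b}, we can write $\Xi_l=H\gamma+z$ with $\|\gamma\|_1\le C$. Here, given $\cF$, $H$ and $y$, the vector $z$ has independent centered normal entries with variance at most $C$.

Let $r^0$ be the residual of the Lasso with design $H$. Write its fit as $Mb^0$, splitting the coefficient of $U/2$ equally on the swap path. This preserves the $\ell_1$-norm and gives $(Jb^0)_l=0$. On (E1), the proof of Lemma \ref{l1}(i) applies to $H$, so $\|b^0\|_0\le k$ and $\|r^0\|\le C\sqrt n$. The two sets of KKT conditions give
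\[
r^TM(b-b^0)\ge n\lambda(\|b\|_1-\|b^0\|_1),\qquad
(r^0)^TM(b-b^0)\le n\lambda(\|b\|_1-\|b^0\|_1)+\theta_l\Xi_l^Tr^0 .
\]
Subtracting and using (E1), we obtain
\[
cn\theta_l^2\le\|M(b-b^0)\|^2\le\theta_l\Xi_l^Tr^0 .
\]
Finally, $|\Xi_l^Tr^0|\le Cn\lambda+|z^Tr^0|$. Since $r^0$ is a function of $(H,y)$, we have $|z^Tr^0|\le C\sqrt{\log p}\,\|r^0\|$ with probability at least $1-p^{-11}$. A union bound over $l$ finishes the proof.
\end{proof}

\begin{lemma}\label{l6}
On an $\ell_1$-bounded path with $a\log p\le1$, for all $t,t'$ and all $F$ as in Lemma \ref{l4},
\[
\E_{t'}F\le(1+Ca\log p)\,\E_tF+Cap^{-4}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l4} with $g=u^Tr$. The field $w$ is then linear in $u$. To bound it on $\cO$, first suppose that $u=ze_l^T$ with $z=M\gamma$ and $\|\gamma\|_1\le1$. With $\pi=P_rz$ we have
\[
w=\big(-\pi e_l^T,\ \theta_l(z-\pi)\big).
\]
The KKT conditions give $|z^Tr|\le n\lambda$. So $\|\pi\|\le C\sqrt n\lambda$, while $\|z\|\le C\sqrt n$.

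Since $z$ does not depend on $y$,
\[
\dv w=-\sum_{i=1}^n(\partial_{\Xi_{il}}+\theta_l\partial_{y_i})\pi_i+(z-\pi)^T\nabla_y\theta_l .
\]
The last term is bounded by $C$, by \eqref{lip}. The sum is the trace of the linear map that sends $\alpha\in\R^n$ to the derivative of $\pi$ in the direction $(\alpha e_l^T,\theta_l\alpha)$. This map has norm at most $C$, again by \eqref{lip}. It also vanishes for $\alpha\perp r$: in such a direction $r$ is constant by Lemma \ref{l1}(iii), and $z$ moves by a multiple of $\alpha$. The map therefore has rank at most one, and $|\dv w|\le C$.

Next, by \eqref{l1b} and the KKT conditions,
\[
|\pi^T\nabla_{\Xi_l}\log\rho_t|=\frac{|z^Tr|\,|r^TMQ'_l|}{\|r\|^2}\le Cn\lambda^2,\qquad
|(z-\pi)^T\zeta|\le\|M^T\zeta\|_\infty+C\sqrt n\lambda\|\zeta\| .
\]
Summing over the columns of $u=MQ$, we conclude that on $\cO$
\[
\|w\|\le Ca\sqrt n,\qquad
|\dv_tw|\le Ca\big\{\log p+\|\theta\|_\infty(\|M^T\zeta\|_\infty+\sqrt n\lambda\|\zeta\|)\big\}.
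\]
By \eqref{zeta} and Lemma \ref{l5}, w.h.p.\ we have $|\dv_t(\chi w)|\le Ca\log p$. The same display also shows that $\E_t\{\dv_t(\chi w)\}^2\le Ca^2p^2$, so the exceptional event contributes at most $Cap^{-4}$. Lemma \ref{l4} gives
\[
\Big|\frac d{dt}\E_tF\Big|\le Ca\log p\cdot\E_tF+Cap^{-4},
\]
and Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:fdr}}

We may assume that $a=a_n$ satisfies $0<a\log p\le c$. We first recall the leave-one-out argument of \cite{BCS}. Let $T_j$ be the threshold computed after replacing $W_j$ by $|W_j|$, and put
\[
F_j^\pm=\frac{1\{\pm W_j\ge T_j\}}{1+\#\{i\ne j:W_i\le-T_j\}} .
\]
If $j$ is selected, then $T_j=T$. By the definition of $T$, the false discovery proportion is therefore at most $q\sum_{j\in\mathcal H_0}F_j^+$.

We claim that $\sum_jF_j^-\le1$. Let $\mathcal I=\{j:W_j\le-T_j\}$, and suppose that $i,j\in\mathcal I$ and $T_i<T_j$. Both $W_i$ and $W_j$ are then at most $-T_i$. So changing the sign of $W_i$ or of $W_j$ gives the same two counts at level $T_i$. This forces $T_j\le T_i$, a contradiction. Thus $T_j$ is constant on $\mathcal I$, and each nonzero $F_j^-$ is at most $1/|\mathcal I|$, which proves the claim.

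Exchanging $X_j$ and $\tX_j$ turns $F_j^+$ into $F_j^-$. Lemma \ref{l6} on the swap path therefore gives, for null $j$,
\begin{equation}\label{swap}
\E F_j^+(\widehat b^{\,\Omega})\le(1+Ca\log p)\,\E F_j^-(\widehat b^{\,\Omega})+Cap^{-4}
\end{equation}
whenever $\Omega$ depends only on $X_{-j}$ and auxiliary randomness and $\|\Omega-\Omega_0\|_1\le a$.

For (a), replace $\hO$ by $\Omega_0$ on the exceptional event, at a cost of $\eta_n$. Then sum \eqref{swap} over $j\in\mathcal H_0$.

For (b), fix a null $j$. Let $\Omega=\hO^{(j)}$ if $\|\hO^{(j)}-\Omega_0\|_1\le a$, and $\Omega=\Omega_0$ otherwise. This matrix depends only on $X_{-j}$ and auxiliary randomness. Let $\Omega'=\hO$ if $\|\hO-\Omega_0\|_1\le a$ and $|\hO-\Omega|_1\le a$, and $\Omega'=\Omega$ otherwise. Since $\hO^{(j)}$ has the same law as $\hO$, we have $\Pp(\Omega'\ne\hO)\le3\eta_n$.

The knockoff path between $\Omega$ and $\Omega'$ is $\ell_1$-bounded. Apply Lemma \ref{l6} on this path to $F_j^+$, then \eqref{swap}, then Lemma \ref{l6} on this path to $F_j^-$. The result is
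\[
\E F_j^+(\widehat b^{\,\hO})\le(1+Ca\log p)\,\E F_j^-(\widehat b^{\,\hO})+Cap^{-4}+C\eta_n .
\]
Summing over $j\in\mathcal H_0$ proves (b). \qed

\subsection{Proofs of Proposition \ref{prop} and Corollary \ref{cor}}

Let $R=\hS-\Sigma_0$. By Bernstein's inequality, $\|R\|_{\max}\le\tau/(8K^2)$ w.h.p.\ if $A'$ is large. We work on this event. Let $\cK$ be the set of symmetric $\Omega$ that vanish outside the support of $\Omega_0$ and satisfy $\|\Omega-\Omega_0\|_{\max}\le2\tau$. Every such $\Omega$ has $\|\Omega-\Omega_0\|_1\le2d\tau$ and $\|\Omega\|_1\le2K$. The map $\soft_\tau$ sends any symmetric matrix within $\tau$ of $\Omega_0$ in $\|\cdot\|_{\max}$ into $\cK$.

By \cite[Theorem 6]{CLL}, CLIME with a tuning parameter $\lambda'\ge\|\Omega_0\|_1\|R\|_{\max}$ has entrywise error at most $4\|\Omega_0\|_1\lambda'$. Hence $\Omega^{[0]}\in\cK$. Let $\Psi$ denote the iteration map in \eqref{iter}. For $\Omega=\Omega_0+E\in\cK$,
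\[
2\Omega-\Omega\hS\Omega-\Omega_0=-E\Sigma_0E-\Omega R\Omega .
\]
The entries of the right side are at most $4Kd\tau^2+\tau/2\le\tau$ in absolute value. So $\Psi(\cK)\subset\cK$.

For $\Omega,\Omega'\in\cK$ and $H=\Omega-\Omega'$, the two arguments of $\soft_\tau$ differ by
\[
H(I-\hS\Omega)+(I-\Omega'\hS)H .
\]
Here $\|I-\hS\Omega\|_{\max}\le\|\Sigma_0E\|_{\max}+\|R\Omega\|_{\max}\le C\tau$, and likewise for $\Omega'$. Only entries in the support of $\Omega_0$ matter, and there are at most $d$ of them in each row and column. Thus
\[
|\Psi(\Omega)-\Psi(\Omega')|_1\le Cd\tau|H|_1\le|H|_1/2 .
\]
The iteration converges geometrically to a fixed point $\hO\in\cK$, and $\|\hO-\Omega_0\|_1\le2d\tau$.

W.h.p.\ the same statements hold after resampling $X_j$, with a sample covariance $\hS'$, a map $\Psi'$ and a fixed point $\Omega'=\hO^{(j)}$. The matrix $\hS-\hS'$ is supported on row and column $j$, so
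\[
\big|\{\Omega'(\hS-\hS')\Omega'\}_{il}\big|\le C\tau(|\Omega'_{ij}|+|\Omega'_{jl}|).
\]
Summing over the support of $\Omega_0$ gives $|\Psi(\Omega')-\Psi'(\Omega')|_1\le Cd\tau$. Therefore $|\hO-\Omega'|_1\le\frac12|\hO-\Omega'|_1+Cd\tau$, which proves the proposition.

For the corollary, we may assume that $d(\log p)^{3/2}/\sqrt n$ is smaller than any given constant, since the bound is otherwise trivial. The modified response satisfies Condition \ref{c3}, and Condition \ref{c2} with $\beta=0$ and $s=1$. Its null set contains $\mathcal H_0$. Now apply Theorem \ref{th:fdr}(b) and Proposition \ref{prop}. The last assertion follows in the same way. \qed

\subsection{Proof of Theorem \ref{th:low}}\label{a:low}

We use $m$ independent blocks. Each has $L\ge4$ independent standard normal \emph{signals} and one \emph{anchor}. The anchor is $3/8$ times the sum of the first four signals plus an independent $N(0,7/16)$ variable. All other features are independent standard normal variables. The response is $\gamma$ times the sum of all signals plus independent Gaussian noise, scaled so that $\mathrm{Var}(Y)=1$. We will have $mL\gamma^2\to0$. The anchors are null. With $D=I/4$, the eigenvalues of $\Omega_0$ lie in $[4/7,4]$, and $\|\Omega_0\|_1=40/7$, $\|\Sigma_0\|_1=5/2$ and $\|\Gamma_0^{-1}\|_1\le7$.

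In each case we solve the Lasso on a subset of columns and then verify the remaining KKT conditions, as in \cite{Wain}. We call $M_i^Tr/n$ the score of column $i$. All statements below hold with probability tending to one.

\medskip\noindent\textit{Parts (a) and (b).} Suppose that
\begin{equation}\label{reg}
m\to\infty,\qquad mL\log p=o(n),\qquad0<\delta\le1,\qquad\delta\sqrt{\log p\,\log m}\to\infty .
\end{equation}
Let $\Delta=\hO-\Omega_0$ have the entry $\delta/L$ between each anchor and each signal in its block, and zeros elsewhere. Then $\|\Delta\|_1=\delta$ and $\|\Delta\|_2=\delta/\sqrt L$. We show that $\FDR\to1$.

This suffices. For (a), let $m\to\infty$ slowly enough that $m\le s/4$ and $a_n\sqrt{(s/m)\log p}\to\infty$, and take $L=\lfloor s/m\rfloor$ and $\delta=1\wedge a_n\sqrt L$. For (b), take $L=4$, $m=\lfloor\sqrt n\rfloor$ and $\delta=1\wedge a_n$.

Choose $h\to\infty$ so slowly that $h\le\sqrt m$, $h^2\lambda\to0$ and $h^2=o(\delta\sqrt{\log p\log m})$. With $\bar\Phi$ the standard normal tail, define $t$ by $m\bar\Phi(t)=h$, so that $t\asymp\sqrt{\log m}$. Put
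\[
\omega=\frac1{t\sqrt n},\qquad\gamma=\frac23\Big(\lambda-\frac t{\sqrt n}\Big)\in[\lambda/3,2\lambda/3].
\]
Then $h^2\omega=o(\delta\lambda)$ and $\lambda t\to0$.

Let $\mu\in\R^{2p}$ be the vector of covariances between $Y$ and a row of $M$. Its knockoff part is $\Sigma_0\beta-D\beta-D\Delta\Sigma_0\beta$. So $\mu_i=\lambda-t/\sqrt n$ for an anchor, $\mu_i=\lambda-t/\sqrt n-\delta\gamma/4\ge0$ for the knockoff of an anchor, and $\mu_i\in[0,\gamma]$ otherwise. The knockoff of an anchor has variance $1-3\delta/(4L)+\delta^2/(16L)\le1$.

Let $G$ be the covariance of a row of $M$. Given $y$, the vector $g=M^Ty/n$ is normal with mean $\mu\|y\|^2/n$ and covariance $(G-\mu\mu^T)\|y\|^2/n^2$. After adding an independent $N(0,\mu\mu^T)$ vector to its standardized fluctuation, we obtain $N\sim N(0,G)$ with
\[
\|g-\mu-N/\sqrt n\|_\infty=O_P(\lambda/\sqrt n)=o_P(\omega).
\]
The coordinates of $N$ at the anchors are independent standard normal variables. We have $\bar\Phi(t\pm1/t)\asymp\bar\Phi(t)$ and $\bar\Phi(t+h/t)\le e^{-h}\bar\Phi(t)$. For large $A$ we also have $\|N\|_\infty\le\sqrt n\lambda/6$. Let $\cB$ be the set of anchors with $N_i>t-1/t$. These facts give the following.
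\begin{itemize}
\item $|\cB|\le Ch$, and $g_i\le\lambda+2h\omega$ on $\cB$.
\item At least $1/q$ anchors in $\cB$ have $g_i\ge\lambda+\omega/2$.
\item Anchors outside $\cB$ have $g_i\le\lambda-\omega/2$.
\item All other columns have $g_i\le\lambda-\delta\lambda/24$, and every column has $g_i\ge-\lambda/5$.
\end{itemize}

Let $b$ solve the Lasso restricted to $\cB$. The sample Gram matrix of the anchors differs entrywise from $I$ by $O_P(\lambda)$, and $|\cB|\lambda\to0$. So the KKT conditions give
\[
\tfrac12\|b\|^2\le g^Tb-\lambda\|b\|_1\le2h\omega\|b\|_1,
\]
whence $\|b\|_1\le Ch^2\omega$. The score of any column at $b$ thus differs from $g_i$ by $O_P(h^2\omega)=o_P(\delta\lambda)$. For an anchor with $b_i=0$ it differs by $O_P(\lambda h^2\omega)=o_P(\omega)$. It follows that $b$ solves the full Lasso, and that at least $1/q$ of its coordinates are nonzero. The vector $W$ then has no negative entry and at least $1/q$ positive entries, all at nulls. The false discovery proportion is one. The same solution is obtained in any reduced model containing the anchors.

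\medskip\noindent\textit{Part (c).} Put $\ell=\log n$, $m=\lfloor n/\ell^2\rfloor$, $L=4$, $\gamma=\lambda$ and $\delta=\ell^3/\sqrt n$. Among the features outside the blocks, choose $m_0=\lceil1/q\rceil$ \emph{targets}, and one \emph{helper} for each block. Let $z$ be the sum of the target columns. Let $\Delta$ have the entry $-\delta\,\mathrm{sign}(X_i^Tz)$ between each helper $i$ and the anchor of its block, and zeros elsewhere. Then $\|\Delta\|_1=\delta$.

Multiply each helper column and its knockoff by this sign, which does not change $W$. The data then follow the model with nonrandom entries $-\delta$, except that the component of each helper along $z$ is replaced by its absolute value. Each anchor knockoff is the sum of $\delta/4$ times its helper and a term independent of the helpers.

Condition on the target columns, and let $P$ be the projection onto their span. Consider $y$ and all columns other than the targets and their knockoffs. Their $(I-P)$-parts form $n-m_0$ independent Gaussian rows in a suitable basis, and are independent of their $P$-parts.

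Let $H$ consist of the $2m$ anchors and anchor knockoffs. Let $b^0$ solve the Lasso with design $(I-P)H$, response $(I-P)y$ and the same normalization $(2n)^{-1}$, and let $r^0$ be its residual. Each pair of columns in $H$ has variances $1+o(1)$, covariance $3/4$, and covariances $3\lambda/2$ with $Y$. So the population regression of $Y$ on $H$ has coefficients $(6/7+o(1))\lambda$. The population Lasso solution $b^*$ has entries $(2/7+o(1))\lambda$. The smallest singular value of $(I-P)H$ is at least $c\sqrt n$, so strong convexity gives
\[
\|b^0-b^*\|\le C\|H^T(I-P)(y-Hb^*)/n-\lambda\mathbf 1\|=O_P(\sqrt{m/n}).
\]
Hence $\|b^0\|=o_P(1)$, and the knockoff coordinates of $b^0$ have a positive sum of order $m\lambda$.

Now take a column $M_i$ outside $H$, the targets and their knockoffs. Regress it, in the population, on $H$ and on the residual $\eps'$ of the regression of $Y$ on $H$. The coefficients on $H$ have $\ell_1$-norm at most $3/7+o(1)$, and the coefficient on $\eps'$ is at most $(5/14+o(1))\lambda$ in absolute value. Both bounds are attained by a signal. The $(I-P)$-part of the remainder is Gaussian and independent of $r^0$. Since $\|r^0\|$ and $\|\eps'\|$ are at most $(1+o_P(1))\sqrt n$, for large $A$ we get, uniformly in $i$,
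\begin{equation}\label{dual}
|M_i^Tr^0|\le(11/14+o_P(1))n\lambda+C\sqrt{n\ell}\le0.9\,n\lambda .
\end{equation}

Let $(b,b_{\mathcal T})$ solve the Lasso restricted to $H$ and the targets $X_{\mathcal T}$, with residual $r$. The KKT conditions for the targets give $\|Pr\|\le C\sqrt n\lambda$. Monotonicity of the subdifferential gives
\[
\|(I-P)H(b-b^0)\|^2\le(b-b^0)^TH^TPr .
\]
Since $\|PH\|=O_P(\sqrt m)$, we obtain $\|b-b^0\|=O_P(\lambda\sqrt{m/n})$ and $\|(I-P)r-r^0\|=O_P(\lambda\sqrt m)$. The columns in \eqref{dual} have $\max_i\|M_i\|=O_P(\sqrt n)$ and $\max_i\|PM_i\|=O_P(\sqrt\ell)$. So their scores change by $o_P(\lambda)$ when $r^0$ is replaced by $r$. The knockoff of a target is $3/4$ times the target plus noise independent of $r$, so its score is at most $3\lambda/4+o_P(\lambda)$ in absolute value. Thus $(b,b_{\mathcal T})$ solves the full Lasso, and $W_i=0$ for every signal.

The $P$-parts are independent of $b^0$, and each helper has mean $\sqrt{2/\pi}\,z/\|z\|$. Therefore
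\[
P(y-Hb^0)=-\varrho\,z/\|z\|+O_P(1),\qquad\varrho\asymp\delta m\lambda\asymp\ell\sqrt n\lambda .
\]
Also $\|PH(b-b^0)\|=O_P(\lambda m/\sqrt n)=o_P(1)$. It follows that
\[
X_{\mathcal T}b_{\mathcal T}=P(y-Hb)-Pr=-\varrho\,z/\|z\|+O_P(\sqrt n\lambda).
\]
As $z=X_{\mathcal T}\mathbf 1$, every target has $W_i=|b_i|\asymp\ell\lambda$. On the other hand, Lemma \ref{l5} for the constant knockoff path at $\hO$ shows that all knockoff coefficients are at most $C\lambda$ in absolute value. Hence $\min_iW_i\ge-C\lambda$. The filter therefore selects all $m_0\ge1/q$ targets and no signal, and the false discovery proportion is one. \qed

\subsection{Proof of Theorem \ref{th:pow}}

Put $d_j=|b_j-\beta_j|+|b_{p+j}|$, so that $\big|W_j-|\beta_j|\big|\le d_j$. By Lemmas \ref{l1}(iv) and \ref{l2}, with the stated probability $\sum_jd_j^2\le Cs\lambda^2$. Hence
\[
N:=\#\{j:d_j\ge\mu/2\}\le Cs\lambda^2/\mu^2\le qs/4 .
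\]
At least $s-N$ features in $\supp\beta$ have $W_j\ge\mu/2$, and at most $N$ features have $W_j\le-\mu/2$. If $N=0$, then $1+N\le qs$ by assumption. If $N\ge1$, then $1+N\le2N\le qs/2\le q(s-N)$. In both cases $T$ is at most the smallest $|W_j|$ that is at least $\mu/2$. So those $s-N$ features are selected. \qed

\section{Additional technical details}\label{appB}

\subsection{Proof of Lemma \ref{l1}}

The estimates are of the kind used in \cite{BRT}. Split a vector $h$ into blocks of $k$ coordinates in decreasing order of magnitude. The Euclidean norms of all blocks but the first sum to at most $\|h\|_1/\sqrt k$. So (E1) gives
\begin{equation}\label{shell}
\kappa^{-1}\|h\|-2\kappa\|h\|_1/\sqrt k\ \le\ \|Mh\|/\sqrt n\ \le\ \kappa(\|h\|+\|h\|_1/\sqrt k).
\end{equation}
Since $s/k$ is small, $\|Mh\|\ge\sqrt n\|h\|/(2\kappa)$ whenever $\|h\|_1\le3\sqrt s\|h\|$. Now let $h=b-\bar\beta$ and $S=\supp\beta$. Then $\eps=r+Mh$, and the KKT conditions give
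\begin{equation}\label{basic}
r^TMh\ge n\lambda(\|h_{S^c}\|_1-\|h_S\|_1).
\end{equation}

(i) If $r^TMh\ge0$, then $\|r\|\le\|\eps\|$. Otherwise $\|h\|_1\le2\sqrt s\|h\|$, and
\[
\|r\|^2=\|\eps\|^2-\|Mh\|^2-2r^TMh\le\|\eps\|^2-\frac{n\|h\|^2}{4\kappa^2}+2n\lambda\sqrt s\|h\|\le\|\eps\|^2+4\kappa^2ns\lambda^2 .
\]
In both cases $\|r\|^2\le2\kappa^2n$ if $c_0$ is small. If $k$ columns were tight, we would have $kn^2\lambda^2\le\kappa^2n\|r\|^2\le2\kappa^4n^2$. This contradicts $k\lambda^2\ge c_1A^2/2$ for large $A$. So far only $k$-sparse vectors have been used. Finally, $h$ is $2k$-sparse, so $\|h\|\le\kappa\|\eps-r\|/\sqrt n\le C$.

(ii) Let $v=b-b'$, which is $2k$-sparse, and let $z=y-y'-(M-M')b'$. Then $r-r'=z-Mv$. Monotonicity of the subdifferential gives $v^T(M^Tr-M'^Tr')\ge0$, that is,
\[
\|Mv\|^2\le z^TMv+v^T(M-M')^Tr'\le\|Mv\|\big(\|z\|+C\|M-M'\|_2\big).
\]
The claim follows from (E1).

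(iii) Along the given line, the vector $b$ has the same residual $r$. The scores of the tight columns do not change, and the other scores stay below $\lambda$ in absolute value near the starting point. So the KKT conditions continue to hold.

(iv) For large $A$, (E3) gives $\|M^T\eps\|_\infty\le n\lambda/4$. By \eqref{basic},
\[
\|Mh\|^2=\eps^TMh-r^TMh\le\tfrac14n\lambda(5\|h_S\|_1-3\|h_{S^c}\|_1).
\]
Hence $\|h\|_1\le3\sqrt s\|h\|$, and the two norm bounds follow from \eqref{shell}. A column with $|M_i^Tr|\ge n\lambda/2$ has $|M_i^TMh|\ge n\lambda/4$. Any $k'\le k$ such columns therefore satisfy $k'n^2\lambda^2/16\le\kappa^2n\|Mh\|^2$, so $k'\le Cs$. Since $Cs<k$, there are at most $Cs$ of them. \qed

\subsection{Proof of Lemma \ref{l2}}

The singular values of a standard Gaussian $n\times2k$ matrix lie within $\sqrt{2k}+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$ \cite{DS}. Take $t=\sqrt n/4$ and a union bound over supports. If $N$ has $n$ independent $N(0,G)$ rows and at most $2p$ columns, we find that w.h.p.
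\begin{equation}\label{gauss}
\tfrac12\sqrt n\|G^{1/2}v\|\le\|Nv\|\le2\sqrt n\|G^{1/2}v\|\quad\text{for all $2k$-sparse }v .
\end{equation}
Condition \ref{c1} implies $I/(2K)\preceq D\preceq2KI$. So the rows of the oracle design $[X,\tX^{\Omega_0}]$ have a covariance matrix whose eigenvalues are bounded above and below in terms of $K$, and \eqref{gauss} applies to it. Moreover,
\[
\tX^\Omega-\tX^{\Omega_0}=-X\Delta D+Z\{(\Gamma^\Omega)^{1/2}-\Gamma_0^{1/2}\}.
\]
For positive definite $G$ and $G'$ with eigenvalues at least $c$, we have $\|G^{1/2}-G'^{1/2}\|_2\le\|G-G'\|_2/(2\sqrt c)$ \cite[Lemma 2.2]{Sch}. So the matrix in braces has norm at most $Ca$, and we apply \eqref{gauss} to the second term conditionally on $\Omega$.

For the first term, in case (i) of Condition \ref{c4} we apply \eqref{gauss} to $X\Delta$ conditionally on $\Delta$. In case (ii), the upper bound in \eqref{shell}, applied to $X$, gives
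\[
\|X\Delta v\|\le C\sqrt n\big(\|\Delta v\|+\|\Delta v\|_1/\sqrt k\big)\le Ca\sqrt n\|v\|
\]
for $2k$-sparse $v$. Bernstein's inequality gives $\|\eps\|\le C\sqrt n$ w.h.p. For small $a$, these bounds prove the first assertion.

If $\E[x\epsilon]=0$, then for each fixed $v$ the variable $v^Tx\,\epsilon$ is centered and subexponential with norm at most $C\|v\|$. By Bernstein's inequality, $|v^TX^T\eps|\le C\|v\|\sqrt{n\log p}$ with probability at least $1-p^{-11}$. Apply this to the coordinate vectors, to the columns of $B^{\Omega_0}$, and in case (i) to the columns of $\Delta$. In case (ii), use $\|\Delta X^T\eps\|_\infty\le a\|X^T\eps\|_\infty$. Finally, given $(X,y,\Omega)$, the vector $(\Gamma^\Omega)^{1/2}Z^T\eps$ is centered Gaussian with coordinate variances at most $C\|\eps\|^2$. This proves the second assertion. All constants in this proof depend only on $K$. \qed

\subsection{Proof of Lemma \ref{l3}}

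Let $f$ be the conditional density of $y_i$. Taylor's formula and Condition \ref{c3} give
\[
f(y+t)\ge f(y)\exp\{t(\log f)'(y)-t^2/(2\sigma^2)\}.
\]
Integrating over $y$ shows that $\E e^{t\zeta_i}\le e^{t^2/(2\sigma^2)}$ conditionally. So the $\zeta_i$ are independent, centered and sub-Gaussian, which gives the moment bound and \eqref{zeta}. Integrating over $t$ shows that $f\le1/\sigma$.

By \cite[Theorem 1.1]{RV}, if a random vector has independent coordinates with densities at most $1/\sigma$, then its orthogonal projection onto any $n'$-dimensional subspace has density at most $(C_1/\sigma)^{n'}$, where $C_1$ is absolute. For $n'\ge n/2$, a ball of radius $t\sigma\sqrt n$ in $\R^{n'}$ has volume at most $(C_2t\sigma)^{n'}$. So for small $t$, the vector $y$ is within $t\sigma\sqrt n$ of the span of $k$ given columns with probability at most $(C_1C_2t)^{n/2}$. There are at most $(2p)^k\le e^n$ such sets of columns. For a small absolute $t$, the total probability is at most $e^{-n}$. On (E1), the fit $Mb$ lies in one of these spans by Lemma \ref{l1}(i), and (E2) follows. \qed

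\end{document}
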